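\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Matrices with prescribed diagonal blocks]{Characteristic polynomials of
matrices with prescribed diagonal blocks}
\author{Claude}
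\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1975, de Oliveira asked for the possible characteristic polynomials of a
$2\times 2$ block matrix over a field when some of its blocks are prescribed.
We solve the two cases of this problem in which both diagonal blocks are among
the prescribed ones, over every infinite field of characteristic different from
two. No assumption is made on the factorization of the polynomial. A trace
condition and a divisibility condition suffice, except in four explicit
families. In two of these, the answer depends on whether a conic has a rational
point. We also show that there are no exceptions when three or more diagonal
blocks are prescribed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Mirsky \cite{Mi} and Farahat and Ledermann \cite{FL} showed that the trace is
the only relation between the diagonal entries of a matrix and its
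characteristic polynomial. De Oliveira \cite{O75} posed the corresponding problem
for blocks. Given a field $F$ and some of the four blocks of
\begin{equation}\label{eq:Z}
Z=\begin{bmatrix} A & X\\ Y & B\end{bmatrix},
\qquad A\in M_p(F),\quad B\in M_q(F),
\end{equation}
for which $f\in F[x]$ can the other blocks be chosen over $F$ so that $Z$ has
characteristic polynomial $f$? Up to symmetry there are seven cases. The three in
which one block or one block row is given were settled by de Oliveira and Wimmer
\cite{O71, O75, Wi}. We consider the case in which $A$ and $B$ are given, which
de Oliveira took up again in \cite{O81}, and the case in which $A$, $X$ and $B$
are given. Silva \cite{S87, S91} solved both when all roots of $f$ lie in $F$.
Further partial results are collected in Cravo's survey \cite{Cr}. As far as we
know, both cases have remained open for general $f$, even over $\mathbb{Q}$ and
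$\mathbb{R}$. We solve them here.

Let $F$ be an infinite field of characteristic different from two. We write
$h_1(A), h_2(A),\dots$ for the invariant factors of $A$, ordered so that each is
divisible by the next. Assume that $p\geq q$. If $p=q$ and one of $A$, $B$ is
scalar, assume that $A$ is scalar. Two conditions on $f$ are well known to be
necessary: its second coefficient must be $-\tr A-\tr B$, and it must be
divisible by $f_0=\prod_{i>q}h_i(A)$. The latter is part of the interlacing
theorem of S\'a and Thompson \cite{Sa, Th}.

\begin{thm}\label{thm:introtwo} (see Theorem \ref{thm:two})
Let $f=f_0g$ be monic of degree $p+q$, with second coefficient $-\tr A-\tr B$.
Then $f$ is the characteristic polynomial of a matrix over $F$ with diagonal
blocks $A$ and $B$, unless $q\geq 2$ and one of the following holds.
\begin{enumerate}
\item $A=\alpha I$, $B=\beta I$, and $g$ is not a polynomial in
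$(x-\alpha)(x-\beta)$.
\item $A=\alpha I$, $B-\beta I$ is nilpotent of rank one, and
$g=G((x-\alpha)(x-\beta))$ with $G$ irreducible over $F$.
\item $A$ is scalar, $q=2$, $B$ has no eigenvalue in $F$, and an explicit conic
attached to $g$ has no $F$-point.
\item $B$ is scalar, $q=2$, $h_1(A)=h_2(A)$ is quadratic, and an explicit conic
attached to $g$ has no $F$-point.
\end{enumerate}
In these four cases there is no such matrix.
\end{thm}

The last three obstructions disappear as soon as $g$ has a root in $F$, so they
cannot be seen in the problem with prescribed eigenvalues. They also disappear
when there are more blocks.

\begin{thm}\label{thm:intromany} (see Theorem \ref{thm:many})
If three or more diagonal blocks are prescribed and all other entries are free,
then the trace condition and the divisibility condition for the largest block
are necessary and sufficient.
\end{thm}

We deduce both results from the solution of the case in which $A$, $X$ and $B$
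are given (Theorem \ref{thm:three}). That case reduces to the following question,
which we answer in Theorem \ref{thm:monic}: which polynomials are determinants of
matrix polynomials $x^mI+Rx^{m-1}+\cdots$ with $R$ prescribed? If one row were
allowed a larger degree than the others, we could fix the other rows and solve a
linear equation, as is usual in pole placement. We therefore first solve a
problem in which the degrees have been shifted. We then move the solution in a
pencil with constant determinant until it acquires a rational eigenvalue at a
rational value of $x$. A modification of a vector bundle on $\PP^1$ along the
corresponding eigenvector removes the shift. In terms of the correspondence
between matrix polynomials and line bundles on spectral curves \cite{Be, BNR},
this is the classical operation of twisting by a multiple of a point. The conics
arise when the spectral curve cannot move; compare the relation between rigidity
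and rational curves in Rains \cite{Ra}. Our proofs do not require these theories.

We do not treat the two cases of de Oliveira's problem in which both $X$ and $Y$
are given. One of them is the problem of pole placement by static output
feedback. Our arguments also leave open small finite fields, and one
configuration in characteristic two (Remark \ref{r:fields}).

The sections are arranged as follows. Section \ref{s:prelim} contains two
elementary lemmas and the passage from block matrices to polynomial matrices. In
Section \ref{s:monic}, we determine the determinants of monic matrix polynomials
with prescribed second coefficient. Section \ref{s:three} treats three prescribed
blocks, and Section \ref{s:diagonal} treats prescribed diagonal blocks.

\section{Preliminaries}\label{s:prelim}

In this section, we fix notation and prove the two lemmas that account for the
exceptional cases. We then restate the completion problem using standard facts
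from linear systems theory.

\subsection{Notation}

\begin{nota}\label{nota:main}
\begin{enumerate}
\item The field $F$ is infinite and of characteristic different from two.
Matrices and polynomials have coefficients in $F$ unless we say otherwise.
\item We write $\chi_A$ for the characteristic polynomial of $A$, and $h_i(A)$
for its invariant factors. Thus $h_1(A)$ is the minimal polynomial, $h_{i+1}(A)$
divides $h_i(A)$, and $h_i(A)=1$ for large $i$.
\item The \emph{second coefficient} of a monic polynomial of degree $n$ is the
coefficient of $x^{n-1}$.
\item We identify global sections of $\cO(d)=\cO(d\cdot\infty)$ on $\PP^1$ with
polynomials in $x$ of degree at most $d$. We use freely that, over any field, a
vector bundle on $\PP^1$ is a direct sum of bundles $\cO(d)$, and that
$H^1(\cO(d))=0$ for $d\geq -1$.
\end{enumerate}
\end{nota}

\subsection{Perturbations of rank one}

Let $M\in M_r(F)$ and $u,v\in F^r$. For indeterminates $x$ and $y$, we have
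\begin{equation}\label{eq:rankone}
\det(yI+M+x\,uv^T)=G_0(y)+xG_1(y),
\end{equation}
where $G_0=\det(yI+M)$ and $G_1=v^T\adj(yI+M)\,u$. The coefficient of $y^{r-1}$
in $G_1$ is $v^Tu$.

\begin{lem}\label{l:rankone}
Let $G_0\in F[y]$ be monic of degree $r$, and let $G_1\in F[y]$ have degree less
than $r$.
\begin{enumerate}
\item There exist $M$, $u$, $v$ satisfying \eqref{eq:rankone}.
\item They can be chosen with $uv^T\neq 0$ if and only if $G_1\neq 0$ or $G_0$
is reducible.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:rankone} we have $G_1/G_0=\sum_{j\geq 0}v^T(-M)^ju\,y^{-j-1}$. Hence
$G_1=0$ if and only if $v^T$ annihilates the $M$-stable subspace generated by
$u$. Take $-M$ to be the companion matrix of $G_0$, and $u$ to be a cyclic
vector. Then the linear map $v\mapsto G_1$ is injective, so its image consists of
all polynomials of degree less than $r$. This proves (1), and it proves (2) when
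$G_1\neq 0$.

If $G_1=0$ and $u,v\neq 0$, then $u$ generates a proper nonzero $M$-stable
subspace, so $G_0$ is reducible. Conversely, if $G_0$ is reducible, take $M$ to
be a direct sum of two matrices, with $u$ in the first summand and $v$ in the
second.
\end{proof}

\subsection{Two conics}

A quadratic form is \emph{isotropic} if it has a nontrivial zero over $F$.

\begin{lem}\label{l:conic}
Let $Q(w,x,z)$ be a quadratic form in which $w^2$ has coefficient $1$. Then
$Q=\det(wI+xM_1+zM_0)$ for some $M_0,M_1\in M_2(F)$ if and only if $Q$ is
isotropic.
\end{lem}

\begin{proof}
Suppose $Q$ is such a determinant, and let $0\neq u\in F^2$. A linear relation
among $u$, $M_1u$, $M_0u$ gives a nontrivial zero of $Q$.

Conversely, a nontrivial zero has $(x,z)\neq(0,0)$. Being a determinant of the
stated kind is unaffected by linear changes of $(x,z)$, and by adding a linear
form in $(x,z)$ to $w$. So we may assume the zero is $(0,0,1)$. Then
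$Q=Q(w,x,0)+z\ell(w,x)$ with $\ell$ linear. Apply Lemma \ref{l:rankone}(1) to
$G_0(y)=Q(y,1,0)$ and $G_1(y)=\ell(y,1)$, and take $M_1=M$ and $M_0=uv^T$.
\end{proof}

\begin{dfn}\label{d:conics}
(1) Let $R\in M_2(F)$ and $g=x^4+(\tr R)x^3+g_2x^2+g_1x+g_0$. We set
$$
Q_{g,R}=\det(wI+xR)+(g_2-\det R)wz+g_1xz+g_0z^2.
$$
This is the unique quadratic form $Q$ with $Q(w,x,0)=\det(wI+xR)$ and
$Q(x^2,x,1)=g$.

\noindent (2) Let $\rho\in F$, let $g$ be monic of degree six with second
coefficient $2\rho$, and put $y=x^3+\rho x^2$. Write
$g=y^2+(b_1x+b_0)y+c_2x^2+c_1x+c_0$ with $b_i,c_i\in F$. We set
$$
Q'_{g,\rho}=w^2+(b_1x+b_0z)w+c_2x^2+c_1xz+c_0z^2.
$$
This is the unique quadratic form $Q$ with $Q(y,x,1)=g$.
\end{dfn}

\subsection{From block matrices to polynomial matrices}\label{ss:reduction}

Fix $A$, $B$ and a matrix $X$ of rank $r\geq 1$ in \eqref{eq:Z}, and write
$Z=Z(Y)$. Here $p$ and $q$ are arbitrary. Let $W\subset F^p$ be the smallest
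$A$-stable subspace containing the image of $X$, and let $U\subset F^q$ be the
largest $B$-stable subspace of $\ker X$. We define $f_X$ to be the product of the
characteristic polynomials of $A$ on $F^p/W$ and of $B$ on $U$.

The subspaces $0\oplus U\subset W\oplus F^q$ are stable under $Z(Y)$. Therefore
\begin{equation}\label{eq:fixed}
\chi_{Z(Y)}=f_X\,\chi_{\bar Z},
\end{equation}
where $\bar Z$ is the induced operator on $W\oplus F^q/U$. We denote its blocks
by $\bar A,\bar X,\bar Y,\bar B$. As $Y$ varies, $\bar Y$ takes all values.

Factor $\bar X=X_1X_2$ through $F^r$. The pair $(\bar A,X_1)$ is controllable and
$X_1$ is injective. Its controller form (\cite[Section 6.4]{Ka}) provides
positive integers $k_1,\dots,k_r$ with sum $\dim W$, called the controllability
indices, and polynomial matrices $S_A$ and $D_A$ with the following properties.
\begin{enumerate}
\item[(i)] $(xI-\bar A)S_A=X_1D_A$, and $\det D_A$ is a constant multiple of
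$\chi_{\bar A}$.
\item[(ii)] Column $j$ of the $r\times r$ matrix $D_A$ has degree $k_j$, and the
leading coefficient vectors of the columns are linearly independent.
\item[(iii)] Column $j$ of $S_A$ is $\sum_{0\leq b<k_j}s_{bj}x^b$, and the
vectors $s_{bj}$ form a basis of $W$.
\end{enumerate}
Applying this to $(\bar B^T,X_2^T)$ and transposing, we obtain positive integers
$l_1,\dots,l_r$ with sum $q-\dim U$, and matrices with $S_B(xI-\bar B)=D_BX_2$
whose rows have the analogous properties.

\begin{prop}\label{p:reduction}
There is a constant $c\in F^\times$ such that the polynomials $\chi_{Z(Y)}$ are
exactly the polynomials $c\,f_X\det(D_BD_A+N)$, where $N$ runs over the
$r\times r$ polynomial matrices with $\deg N_{ij}\leq l_i+k_j-2$. Moreover,
$c\,f_X\det(D_BD_A)=\chi_A\chi_B$.
\end{prop}

\begin{proof}
By taking a Schur complement and using (i), we find
\begin{align*}
\chi_{\bar Z}
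&=\chi_{\bar A}\chi_{\bar B}
\det\bigl(I-X_2(xI-\bar B)^{-1}\bar Y(xI-\bar A)^{-1}X_1\bigr)\\
&=\chi_{\bar A}\chi_{\bar B}\det\bigl(I-D_B^{-1}S_B\bar YS_AD_A^{-1}\bigr)
=c\det(D_BD_A-S_B\bar YS_A),
\end{align*}
with $c$ independent of $\bar Y$. By (iii), $S_B\bar YS_A$ runs over all matrices
with the stated degrees. Now use \eqref{eq:fixed}. The last assertion is the case
$Y=0$.
\end{proof}

\begin{dfn}\label{d:balanced}
The triple $(A,X,B)$ is \emph{balanced} if all $k_j$ have the same value $k$ and
all $l_i$ have the same value $l$. In this case we normalize $D_A$ and $D_B$ to
have leading coefficient $I$, and define $m=k+l$ and $R\in M_r(F)$ by
$$
D_BD_A=x^mI+Rx^{m-1}+\cdots.
$$
\end{dfn}

The matrix $R$ is easy to compute. If $D_A=\sum_{j=0}^kD_jx^j$ with $D_k=I$, then
(i) gives $\sum_j\bar A^jX_1D_j=0$. Hence the square matrix
$[X_1,\bar AX_1,\dots,\bar A^{k-1}X_1]$ is invertible, and this relation
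determines $D_A$. The same applies to $D_B$.

\section{Determinants of monic matrix polynomials}\label{s:monic}

In this section, we solve the problem to which balanced triples lead. Let
$m\geq 2$ and $R\in M_r(F)$. We say that a polynomial matrix has \emph{type
$(m,R)$} if it equals $x^mI+Rx^{m-1}$ up to terms of degree at most $m-2$. Its
determinant is then monic of degree $rm$ with second coefficient $\tr R$. The set
of these determinants depends only on $m$ and the similarity class of $R$.

\begin{thm}\label{thm:monic}
Let $g\in F[x]$ be monic of degree $rm$ with second coefficient $\tr R$. Then $g$
is the determinant of a matrix of type $(m,R)$ if and only if $r=1$ or all of the
following hold.
\begin{enumerate}
\item If $m=2$ and $R=\rho I$, then $g$ is a polynomial in $x^2+\rho x$.
\item If $m=2$ and $R-\rho I$ is nilpotent of rank one for some $\rho\in F$, then
$g$ is not of the form $G(x^2+\rho x)$ with $G$ irreducible.
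\item If $m=r=2$ and $R$ has no eigenvalue in $F$, then $Q_{g,R}$ is isotropic.
\item If $m=3$, $r=2$ and $R=\rho I$, then $Q'_{g,\rho}$ is isotropic.
\end{enumerate}
\end{thm}

The case $r=1$ is trivial, so from now on $r\geq 2$. Most of the work lies in the
following three cases. To each we attach a vector $a\in\mathbb{Z}^r$.
\begin{enumerate}
\item[(I)] Either $m\geq 4$, or $m=3$ and $R$ is not scalar. Put
$a=(2,0,\dots,0)$.
\item[(II)] Either $m=3$, $r\geq 3$ and $R$ is scalar, or $m=2$ and
$\deg h_1(R)\geq 3$. Put $a=(2,1,0,\dots,0)$.
\item[(III)] $m=2$ and $\deg h_1(R)=\deg h_2(R)=2$. Put $a=(2,1,1,0,\dots,0)$.
\end{enumerate}
In each case $a_1=2$, $a_r=0$, and $a_i<a_1$ for $i>1$.

\begin{prop}\label{p:main}
In cases {\rm (I)}, {\rm (II)} and {\rm (III)}, every monic polynomial $g$ of
degree $rm$ with second coefficient $\tr R$ is the determinant of a matrix of
type $(m,R)$.
\end{prop}

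The proof uses three lemmas. We take $R$ to be the direct sum of the companion
matrices of $h_1(R),h_2(R),\dots$ in this order. Thus $R$ is upper Hessenberg,
meaning that $R_{ij}=0$ for $i>j+1$, and each $R_{i+1,i}$ is $0$ or $1$.

\subsection{A solution with shifted degrees}

Let $\Delta=\diag(x^{a_1},\dots,x^{a_r})$. We say that a polynomial matrix $P$
has \emph{shifted type $(m,R)$} if
\begin{equation}\label{eq:shifted}
x^{-m}\Delta^{-1}P\Delta=I+Rx^{-1}+O(x^{-2})\quad\text{at }x=\infty.
\end{equation}
Equivalently, with $\mu_{ij}=m+a_i-a_j$, the entry $P_{ij}$ equals
$\delta_{ij}x^m+R_{ij}x^{\mu_{ij}-1}$ up to terms of degree at most $\mu_{ij}-2$.

\begin{lem}\label{l:shifted}
There is an upper Hessenberg matrix $P$ of shifted type $(m,R)$ with $\det P=g$
and
\begin{equation}\label{eq:subdiag}
P_{i+1,i}=\begin{cases}x^{\mu_{i+1,i}-1}&\text{if }R_{i+1,i}=1,\\
1&\text{if }R_{i+1,i}=0.\end{cases}
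\end{equation}
In particular, $P_{21}=1$ in case {\rm (II)}, and $P_{21}=P_{32}=1$ in case
{\rm (III)}.
\end{lem}

\begin{proof}
We always have $\mu_{i+1,i}\geq 1$. Equality occurs only for $i=1$ in case (I)
with $m=3$, for $i=1,2$ in case (II) with $m=2$, and for $i=1,3$ in case (III).
At each of these positions $R_{i+1,i}=1$. Also $\mu_{ij}\geq 2$ for $i\leq j$.
Hence there is an upper Hessenberg matrix $P$ of shifted type $(m,R)$ satisfying
\eqref{eq:subdiag}. The last assertion of the lemma follows from this list and
the fact that $R_{21}=0$ for scalar $R$ and $R_{32}=0$ in case (III).

Consider rows $2,\dots,r$ of $P$. Their minor in columns $1,\dots,r-1$ is a power
of $x$. By adding a suitable constant to $P_{22},\dots,P_{rr}$, we make their
minor in columns $2,\dots,r$ nonzero at $x=0$. These rows are then linearly
independent at every finite point. By \eqref{eq:shifted}, they are also
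independent at $\infty$. So they define the first map in an exact sequence of
vector bundles
$$
0\to\bigoplus_{i=2}^r\cO(a_1-a_i-2)\to\bigoplus_{j=1}^r\cO(\mu_{1j}-2)
\to\cO(rm-2)\to 0.
$$
The second map sends a row vector to the determinant it forms with rows
$2,\dots,r$. Since $a_1-a_i-2\geq -1$, this map is surjective on global sections.
The polynomial $g-\det P$ has degree at most $rm-2$. We can therefore change the
first row of $P$, keeping \eqref{eq:shifted}, so that $\det P=g$.
\end{proof}

\subsection{A rational eigenvalue}

Fix $P$ as in Lemma \ref{l:shifted}, and put
$\sigma=(-1)^{r+1}\prod_iP_{i+1,i}$. Let $x_0\in F$ satisfy
$g(x_0)\sigma(x_0)\neq 0$. Let $\eps$ be an indeterminate, let $K=F(\eps)$, and
let $\fo\subset K$ be the local ring at $\eps=0$. For $t\in K$, we set
$$
P_t=P\,(I+tE_{1r}),
$$
where $E_{1r}$ is the matrix unit. Then $\det P_t=g$, and $P_t$ has the same
first $r-1$ columns as $P$. Since $\Delta^{-1}E_{1r}\Delta=x^{-2}E_{1r}$, the
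matrix $P_t$ has shifted type $(m,R)$ over $K$.

\begin{lem}\label{l:eigen}
There exist $t\in K$, a series $\lambda\in\fo[[x-x_0]]$, and a row vector $\xi$
with entries in $\fo[[x-x_0]]$, such that $\xi_1=1$, $\xi P_t=\lambda\xi$, and
\begin{equation}\label{eq:lambda}
\lambda\equiv\eps\,\frac{g(x)\sigma(x_0)}{g(x_0)\sigma(x)}\pmod{\eps^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(\lambda,x)=\det(P-\lambda I)$. The $(1,r)$ cofactor of $P-\lambda I$ is
$\sigma$. Multiplying $P_t-\lambda I$ on the right by $I-tE_{1r}$, we get
$$
\det(P_t-\lambda I)=\det(P-\lambda I+t\lambda E_{1r})
=\Phi(\lambda,x)+t\lambda\sigma(x).
$$
Take $t=-\Phi(\eps,x_0)/(\eps\sigma(x_0))$ and substitute $\lambda=\eps\theta$.
The characteristic equation becomes
$$
\Phi(\eps\theta,x)-\theta\,\Phi(\eps,x_0)\frac{\sigma(x)}{\sigma(x_0)}=0,
$$
which has coefficients in $\fo[x]$. At $x=x_0$ it has the root $\theta=1$. The
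derivative in $\theta$ at this root is congruent to $-g(x_0)$ modulo $\eps$, so
it is a unit of $\fo$. By Hensel's lemma, the root lifts to
$\theta\in\fo[[x-x_0]]$. Reducing the equation modulo $\eps$ gives
\eqref{eq:lambda}.

The subdiagonal entries of $P$ are units in $\fo[[x-x_0]]$. So there is a unique
$\xi$ with $\xi_1=1$ that annihilates the first $r-1$ columns of
$P_t-\lambda I$, and its entries lie in $\fo[[x-x_0]]$. These columns are
independent and the determinant vanishes. Hence $\xi$ annihilates the last column
as well.
\end{proof}

\subsection{Removing the shift}

Put $e=\sum_ia_i$, so that $e=2,3,4$ in cases (I), (II), (III) respectively.

\begin{lem}\label{l:remove}
Suppose the $e$ series $x^j\xi_i$, with $1\leq i\leq r$ and $0\leq j<a_i$, are
linearly independent over $K$ modulo $(x-x_0)^e$. Then $g$ is the determinant of
a matrix of type $(m,R)$ over $F$.
\end{lem}

\begin{proof}
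We work on $\PP^1_K$, and regard $P_t$ as a map $\cV\to\cV(m)$, where
$\cV=\bigoplus_i\cO(a_i)$. Let $\cV'$ be the kernel of the map
$$
\cV\to K[x]/(x-x_0)^e,\qquad v\mapsto\xi v.
$$
This map is surjective because $\xi_1=1$, so $\cV'$ has degree zero. The global
sections of $\cV(-1)$ are the vectors with $\deg v_i<a_i$. Thus the hypothesis
says that $H^0(\cV'(-1))=0$, and it follows that $\cV'$ is trivial. Since
$\xi P_tv=\lambda\xi v$, the map $P_t$ sends $\cV'$ into $\cV'(m)$.

The bundles $\cV'$ and $\cV$ agree near $\infty$, where the columns of $\Delta$
form a frame. Choose the basis of $H^0(\cV')$ that agrees with this frame at
$\infty$. In this basis, $P_t$ is given by a matrix $P'$ over $K[x]$ with
determinant $g$. Moreover, $P'=T^{-1}\Delta^{-1}P_t\Delta T$ with
$T=I+O(x^{-1})$. By \eqref{eq:shifted}, $P'$ has type $(m,R)$. Finally, we
specialize $\eps$ to an element of $F$ that is not a pole of any coefficient of
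$P'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
We check the hypothesis of Lemma \ref{l:remove} for a suitable $x_0$. It asks for
a determinant with entries in $\fo$ to be nonzero, so it is enough to check it
modulo $\eps$.

In case (I), the series are $1$ and $x$, which are independent modulo
$(x-x_0)^2$.

In case (III), the first two columns of the equation $\xi P_t=\lambda\xi$ give
$$
\xi_2\equiv -P_{11},\qquad \xi_3\equiv P_{11}P_{22}-P_{12}\pmod{\eps}.
$$
Here $P_{11}$ and $P_{22}$ are monic quadratics and $\deg P_{12}\leq 2$. So
$1,x,P_{11}$ span the polynomials of degree at most two, and
$P_{11}P_{22}-P_{12}=x^4+bx^3+\cdots$ for some $b\in F$. The four series are
independent modulo $(x-x_0)^4$ when $4x_0+b\neq 0$. We can arrange this because
the characteristic is not two.

In case (II), we have $\xi_2=\lambda-P_{11}$, and we need the coefficient of
$(x-x_0)^2$ in $\xi_2$ to be nonzero. Modulo $\eps$, this coefficient is $-1$ if
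$m=2$, and it is $-3x_0-\rho$ if $m=3$ and $R=\rho I$. So a suitable $x_0$
exists, unless $F$ has characteristic three, $m=3$ and $R=0$.

In that remaining situation $\sigma=\pm1$ by \eqref{eq:subdiag}, and the
coefficient of $(x-x_0)^2$ in $P_{11}$ is zero. By \eqref{eq:lambda}, the
coefficient in $\xi_2$ is congruent to $\eps g''(x_0)/(2g(x_0))$ modulo $\eps^2$.
Thus a suitable $x_0$ exists if $g''\neq 0$. If $g''=0$, then
$g=G_0(x^3)+xG_1(x^3)$, with $G_0$ monic of degree $r$ and $\deg G_1<r$. Lemma
\ref{l:rankone} then gives $g=\det(x^3I+x\,uv^T+M)$, and this matrix has type
$(3,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}]
Conditions (1)--(4) are vacuous in cases (I)--(III), where Proposition
\ref{p:main} applies. Outside these cases, either $m=3$, $r=2$ and $R$ is scalar,
or $m=2$, $\deg h_1(R)\leq 2$ and $\deg h_2(R)\leq 1$. In the latter case, either
$R-\rho I$ has rank at most one for some $\rho\in F$, or $r=2$ and $R$ has no
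eigenvalue in $F$.

Let $m=2$ and $y=x^2+\rho x$. If $R=\rho I$, the determinants in question are the
polynomials $\det(yI+M)$, which gives (1). Suppose $R-\rho I$ has rank one. There
is a unique expression $g=G_0(y)+xG_1(y)$. In it, $G_0$ is monic of degree $r$,
$\deg G_1<r$, and the coefficient of $y^{r-1}$ in $G_1$ is $\tr(R-\rho I)$.
Matrices of rank one are similar if and only if they have the same trace. So $g$
occurs if and only if \eqref{eq:rankone} has a solution with $uv^T\neq0$. By
Lemma \ref{l:rankone}, this fails exactly when $G_1=0$ and $G_0$ is irreducible.
Since $G_1=0$ forces $R-\rho I$ to be nilpotent, we obtain (2).

Let $m=r=2$, and suppose $R$ has no eigenvalue in $F$. By Definition
\ref{d:conics}, $g=\det(x^2I+xR+M_0)$ if and only if
$Q_{g,R}=\det(wI+xR+zM_0)$. In any identity $Q_{g,R}=\det(wI+xM_1+zM_0)$, the
matrix $M_1$ has the same irreducible characteristic polynomial as $R$, so it is
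similar to $R$. Lemma \ref{l:conic} now gives (3).

Finally, let $m=3$, $r=2$ and $R=\rho I$. Then
$g=\det((x^3+\rho x^2)I+xM_1+M_0)$ if and only if
$Q'_{g,\rho}=\det(wI+xM_1+zM_0)$. Lemma \ref{l:conic} gives (4).
\end{proof}

\section{Three prescribed blocks}\label{s:three}

In this section, we show that triples which are not balanced produce no further
exceptions. This completes the solution of de Oliveira's problem when $A$, $X$
and $B$ are given.

\subsection{Unequal degrees}

Let $\varphi:\cE\to\cF$ be a map of vector bundles on $\PP^1$ that is invertible
at $\infty$. We call $\varphi$ \emph{complete} if every section of
$\det\cF\otimes(\det\cE)^{-1}$ that agrees with $\det\varphi$ on the divisor
$2\infty$ equals $\det(\varphi+\psi)$ for some $\psi\in\Hom(\cE,\cF(-2))$.

\begin{prop}\label{p:complete}
Let $\cE=\bigoplus_{j=1}^r\cO(-k_j)$ and $\cF=\bigoplus_{i=1}^r\cO(l_i)$, with
all $k_j,l_i\geq 1$, and let $\varphi:\cE\to\cF$ be invertible at $\infty$. Then
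$\varphi$ is complete, except possibly when $r\geq 2$, all $k_j$ are equal, all
$l_i$ are equal, and $k_1+l_1\leq 3$.
\end{prop}

\begin{proof}
We use induction on $r$. If all $k_j$ are equal and all $l_i$ are equal, we may
assume that $\varphi$ has leading coefficient $I$, and Theorem \ref{thm:monic}
applies. Otherwise, after passing to the dual map if necessary, the $k_j$ are not
all equal. Let $k$ be the smallest of them. Write $\cE=\cE_1\oplus\cE_2$, where
$\cE_1=\cO(-k)^s$ with $0<s<r$, and every summand of $\cE_2$ has $k_j>k$. Let
$\varphi_1$ be the restriction of $\varphi$ to $\cE_1$.

Since $l_i+k_j\geq 2$, constant matrices belong to $\Hom(\cE,\cF(-2))$, and
adding one to $\varphi$ does not affect completeness. Consider the pairs $(b,C)$,
with $b$ a point of the affine line and $C$ a constant $r\times s$ matrix, for
which $\varphi_1(b)+C$ is not injective. They form a variety of dimension
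$1+rs-(r-s+1)<rs$. As $F$ is infinite, some $C$ over $F$ occurs in no such pair.
We may therefore assume that $\varphi_1$ is injective at every point of $\PP^1$.

Then $\cF'=\cF/\varphi_1(\cE_1)$ is a vector bundle. The induced map
$\varphi':\cE_2\to\cF'$ is invertible at $\infty$, and it has the same
determinant as $\varphi$ under the identification of determinant bundles given by
$\varphi_1$. The group $\Ext^1(\cE_2,\cE_1(-2))$ is a sum of groups
$H^1(\cO(k_j-k-2))$ with $k_j>k$, so it vanishes. Hence every element of
$\Hom(\cE_2,\cF'(-2))$ lifts to $\Hom(\cE_2,\cF(-2))$. It follows that $\varphi$
is complete if $\varphi'$ is.

The summands of $\cE_2$ have degree at most $-2$. Those of $\cF'$ have degree at
least $1$, because $\cF'$ is a quotient of $\cF$. Also
$\deg\cF'=\deg\cF+sk>r-s$. So if the summands of $\cF'$ all have the same degree,
that degree is at least $2$. Thus $\varphi'$ is not in the excluded case, and it
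is complete by induction.
\end{proof}

\subsection{The possible characteristic polynomials}

If $X=0$, then $\chi_{Z(Y)}=\chi_A\chi_B$ for all $Y$. For $X\neq 0$, we use the
notation of Section \ref{ss:reduction}.

\begin{thm}\label{thm:three}
Let $A$, $B$ and $X\neq 0$ be given, and let $f$ be monic of degree $p+q$. There
exists $Y$ with $\chi_{Z(Y)}=f$ if and only if the following hold.
\begin{enumerate}
\item[(a)] The second coefficient of $f$ is $-\tr A-\tr B$.
\item[(b)] $f=f_Xg$ for some $g\in F[x]$.
\item[(c)] If $r\geq 2$ and $(A,X,B)$ is balanced, with $m$ and $R$ as in
Definition \ref{d:balanced}, then $g$ satisfies conditions {\rm (1)--(4)} of
Theorem \ref{thm:monic}.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (a) and (b) are necessary, by taking traces and by \eqref{eq:fixed}.
Assume that they hold. By Proposition \ref{p:reduction}, $g$ and
$c\det(D_BD_A)$ have the same degree and the same two leading coefficients. If
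the triple is balanced, then $c=1$ and the matrices $D_BD_A+N$ are exactly the
matrices of type $(m,R)$, so Theorem \ref{thm:monic} applies. In general, (ii)
shows that $D_BD_A$ is a map $\bigoplus_j\cO(-k_j)\to\bigoplus_i\cO(l_i)$ which
is invertible at $\infty$. If the triple is not balanced, this map is complete by
Proposition \ref{p:complete}. Hence $g=c\det(D_BD_A+N)$ for some $N$ as in
Proposition \ref{p:reduction}.
\end{proof}

\section{Prescribed diagonal blocks}\label{s:diagonal}

We now allow $X$ to vary. In most cases it can be chosen so that condition (c) of
Theorem \ref{thm:three} is vacuous.

\subsection{Two blocks}

\begin{thm}\label{thm:two}
Let $A\in M_p(F)$ and $B\in M_q(F)$ with $p\geq q\geq 1$. If $p=q$ and one of the
two matrices is scalar, assume that $A$ is scalar. Let $f_0=\prod_{i>q}h_i(A)$. A
monic polynomial $f$ of degree $p+q$ is the characteristic polynomial of a matrix
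\eqref{eq:Z} if and only if its second coefficient is $-\tr A-\tr B$, we have
$f=f_0g$ with $g\in F[x]$, and either $q=1$ or all of the following hold.
\begin{enumerate}
\item If $A=\alpha I$ and $B=\beta I$, then $g$ is a polynomial in
$(x-\alpha)(x-\beta)$.
\item If $A=\alpha I$ and $B-\beta I$ is nilpotent of rank one for some
$\beta\in F$, then $g$ is not of the form $G((x-\alpha)(x-\beta))$ with $G$
irreducible.
\item If $A=\alpha I$, $q=2$, and $B$ has no eigenvalue in $F$, then $Q_{g,R}$ is
isotropic, where $R=-\alpha I-B$.
\item If $B=\beta I$, $q=2$, and $h_1(A)=h_2(A)$ has degree two, then
$Q'_{g,\rho}$ is isotropic, where $\rho$ is the second coefficient of
$(x-\beta)h_1(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Each maximal minor of the first $p$ rows of $xI-Z$ uses at least $p-q$ columns of
$xI-A$. It is therefore divisible by the greatest common divisor of the minors of
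size $p-q$ of $xI-A$, which is $f_0$. Hence $f_0$ divides $\chi_Z$. From now on,
we assume the trace and divisibility conditions.

Suppose first that $A=\alpha I$. Then $f_0=(x-\alpha)^{p-q}$ and
$$
\chi_Z=f_0\det\bigl((x-\alpha)(xI-B)-YX\bigr).
$$
Since $p\geq q$, the product $YX$ can be any $q\times q$ matrix. The theorem now
follows from Theorem \ref{thm:monic} with $m=2$ and $R=-\alpha I-B$.

Suppose that $A$ is not scalar. After a similarity, $A=A'\oplus A''$, where
$\chi_{A''}=f_0$ and $A'$ has invariant factors $h_1(A),\dots,h_q(A)$. Let $p'$
be the size of $A'$. If $f_0=1$, then $p'=p$. If $f_0\neq 1$, then
$h_1(A),\dots,h_q(A)$ are nonconstant and $\deg h_1(A)\geq 2$, so $p'>q$. To
obtain $f$, it is enough to obtain $g$ with diagonal blocks $A'$ and $B$.

If $p'=q$, then $p=q\geq 2$, and by our convention neither $A$ nor $B$ is scalar.
Choose $X$ of rank $q-1$ whose image is not $A$-stable and whose kernel is not
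$B$-stable. Then $f_X=1$, and $k_1,\dots,k_{q-1}$ are positive with sum $q$. So
either $r=1$ or the triple is not balanced. By Theorem \ref{thm:three}, $g$
occurs.

Now let $p'>q$. The $F[A']$-module $F^{p'}$ is generated by $q$ elements, so
there is an injective map $X:F^q\to F^{p'}$ whose image generates it. For any
such $X$ we have $f_X=1$, $r=q$, all $l_i=1$, and $\sum_jk_j=p'>q$. If the triple
$(A',X,B)$ is balanced, then $m\geq 3$. By Theorem \ref{thm:three}, $g$ occurs
unless possibly $q=2$, $p'=4$, the triple is balanced, and $R$ is scalar.

It remains to consider $q=2$ and $p'=4$. If $\deg h_1(A)=4$, take the columns of
$X$ to be $v$ and $A'v$, for a cyclic vector $v$. If $\deg h_1(A)=3$, take them
to be generators of the two cyclic summands. In both cases $[X,A'X]$ has rank
three, so the triple is not balanced and $g$ occurs.

Otherwise $h_1(A)=h_2(A)=h$ is quadratic. Then $[X,A'X]$ is invertible, and the
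triple is balanced with $D_A=hI$ and $D_B=xI-B$. So $R$ is scalar only if
$B=\beta I$, and then $R=\rho I$. Theorem \ref{thm:three} shows that condition
(4) is sufficient. To see that it is necessary, return to the original matrix
$A$, and let $X$ and $Y$ be arbitrary. Since $h(A)=0$, we have
$Y(xI-A)^{-1}X=N/h$ with $\deg N\leq 1$. As $\chi_A=f_0h^2$, it follows that
$$
\chi_Z=f_0\det\bigl((x-\beta)hI-N\bigr).
$$
The matrix on the right has type $(3,\rho I)$, so Theorem \ref{thm:monic}
applies.
\end{proof}

\begin{exam}\label{ex:real}
Let $J$ be the nilpotent Jordan block of size two.
\begin{enumerate}
\item[(a)] No rational $4\times 4$ matrix with diagonal blocks $0$ and $J$ has
characteristic polynomial $x^4-2$, by condition (2).
\item[(b)] No real $4\times 4$ matrix with diagonal blocks $0$ and $J-J^T$ has
characteristic polynomial $x^4+x^2+1$, by condition (3).
\item[(c)] No real $6\times 6$ matrix with diagonal blocks $J\oplus J$ and $0$
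has characteristic polynomial $x^6+x^2+1$, by condition (4).
\end{enumerate}
In (b) and (c), the quadratic form is $w^2+x^2+z^2$. All three matrices exist
over $\mathbb{C}$.
\end{exam}

\begin{rem}\label{r:silva}
If $g$ has a root $b\in F$, then conditions (2)--(4) hold automatically. Indeed,
$G$ then has a root in $F$, and $(b^2,b,1)$ and $(b^3+\rho b^2,b,1)$ are zeros of
the respective quadratic forms. In particular, these conditions play no role in
the problems with prescribed eigenvalues studied in \cite{S87, S91}.
\end{rem}

\subsection{Three or more blocks}

\begin{thm}\label{thm:many}
Let $s\geq 3$, and let $A_i\in M_{n_i}(F)$ for $i=1,\dots,s$, where
$n_1\geq\dots\geq n_s\geq 1$. Put $q=n_2+\dots+n_s$. A monic polynomial $f$ of
degree $n_1+q$ is the characteristic polynomial of a matrix with diagonal blocks
$A_1,\dots,A_s$ if and only if its second coefficient is $-\sum_i\tr A_i$ and it
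is divisible by $f_0=\prod_{i>q}h_i(A_1)$.
\end{thm}

\begin{proof}
Necessity follows as in Theorem \ref{thm:two}. For sufficiency, write $f=f_0g$.
Let $B_0$ be the $q\times q$ block matrix with diagonal blocks $A_2,\dots,A_s$,
with surjective blocks $F^{n_i}\to F^{n_{i+1}}$ immediately below the diagonal,
and with zeros elsewhere. We number its block rows and columns by $2,\dots,s$.
Choose $\gamma\in F$ that is not an eigenvalue of $B_0$. If $A_1=\alpha I$, we
also require $g(\gamma)\neq g(\alpha)$. This is possible because $g$ is not
constant.

The $(3,2)$ block of $(\gamma I-B_0)^{-1}$ is nonzero. Let $b$ be a nonzero entry
of this block, in position $(j,i)$ of the whole matrix, and put
$B=B_0+b^{-1}E_{ij}$. Then $B$ has diagonal blocks $A_2,\dots,A_s$. The matrix
$\gamma I-B$ is singular and differs from an invertible matrix by a matrix of
rank one. So $\gamma$ is an eigenvalue of $B$ of geometric multiplicity one. In
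particular, $B$ is not scalar and $h_1(B)\neq h_2(B)$. Also, $B$ is block upper
Hessenberg with surjective subdiagonal blocks. Hence the first $n_2$ basis
vectors generate $F^q$ under $B$, and $h_i(B)=1$ for $i>n_1$.

If $q>n_1$, we apply Theorem \ref{thm:two} to the pair $(B,A_1)$. There is no
divisibility condition, and conditions (1)--(4) are vacuous. If $q\leq n_1$, we
apply it to the pair $(A_1,B)$. Conditions (1), (3) and (4) are vacuous. In
condition (2) we must have $\beta=\gamma$, and $g$ is not a polynomial in
$(x-\alpha)(x-\gamma)$ because $g(\gamma)\neq g(\alpha)$.
\end{proof}

\begin{rem}\label{r:fields}
(1) The assumption on the characteristic was used only in case (III) of
Proposition \ref{p:main}. So Theorems \ref{thm:monic}, \ref{thm:three} and
\ref{thm:two} hold over infinite fields of characteristic two, except possibly
for data that lead to case (III). We have not settled that case. It does not
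arise in the proof of Theorem \ref{thm:many}, since there $h_1(B)\neq h_2(B)$.
Theorem \ref{thm:many} therefore holds over every infinite field.

\noindent (2) For matrices of a fixed size, each of our theorems is a first order
sentence in the language of fields. If one failed over infinitely many finite
fields of odd order, it would fail over an ultraproduct of them, which is an
infinite field of characteristic different from two. So for each size, the
theorems hold over all sufficiently large finite fields of odd order. The two
conic conditions are automatic over such fields.
\end{rem}

\end{document}
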